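\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\OK}{\mathcal O_K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{An elementary proof of the finiteness of\\ maximal arithmetic hyperbolic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the ground fields of arithmetic hyperbolic reflection groups have bounded degree, uniformly in the dimension. It uses linear algebra, the inequality of arithmetic and geometric means, and the fact that a nonzero algebraic integer has norm at least $1$ in absolute value. It needs no spectral gap, volume formula, height gap theorem or classification of Coxeter diagrams. We then deduce, by equally elementary means, that each dimension has only finitely many maximal arithmetic reflection groups.
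\end{abstract}

\section{Introduction}

\begin{theorem}\label{degree}
Let $\Gamma$ be an arithmetic reflection group in the hyperbolic space $\Hy^n$, with ground field $K$. Then $[K:\Q]<200$ if $n\ge3$, and $[K:\Q]<250$ if $n=2$.
\end{theorem}

\begin{theorem}\label{finite}
For each $n\ge2$ there are only finitely many conjugacy classes of maximal arithmetic reflection groups in $\Hy^n$.
\end{theorem}

Theorem~\ref{degree} contains the main theorem of Nikulin's paper \cite{N07}, which states that $[K:\Q]$ is bounded for $4\le n\le9$. Vinberg \cite{V84} proved that there are no arithmetic reflection groups in $\Hy^n$ for $n\ge30$. So Theorem~\ref{finite} also gives the other statement of \cite{N07}: the number of maximal arithmetic reflection groups is finite in all dimensions together. This deduction, which is the same as in \cite{N07}, is our only use of Vinberg's dimension bound.

\paragraph{Known proofs.}
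Nikulin proved finiteness when both the dimension and the degree are fixed \cite{N80}, and bounded the degree for $n\ge10$ \cite{N81}. Long, Maclachlan and Reid \cite{LMR} settled $n=2$, and Agol \cite{Ag} settled $n=3$. Both used volume formulas and spectral gaps from the theory of automorphic forms. Nikulin \cite{N07} deduced the remaining dimensions from these two cases and his theorem on edge polyhedra \cite[Theorem 2.3.1]{N81}. Independently, Agol, Belolipetsky, Storm and Whyte \cite{ABSW} extended the spectral method to all dimensions.

The most elementary earlier proof we know is that of Fisher and Hurtado \cite{FH}. It avoids automorphic forms by combining an area argument with the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}. That lemma rests on Breuillard's height gap theorem \cite{Br}, of which Chen, Hurtado and Lee \cite{CHL} gave a simpler proof using almost laws. Fisher and Hurtado then quote \cite{N80} to pass from bounded degree to finiteness. Raimbault \cite{R} gave a short deduction from a Benjamini--Schramm convergence theorem of \cite{FHR}. Belolipetsky and Hurtado \cite{BH} removed the appeal to \cite{N80} from the argument of \cite{FH}, using a stronger height gap theorem.

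The best general numerical bound we know is $[K:\Q]\le25$, from work of Nikulin, Maclachlan, and Belolipetsky and Linowitz; see \cite{N11,BL}. Our constants are weaker.

\paragraph{What is new.}
Our contribution is the proof, which uses none of the results in the last three paragraphs. The new step is Lemma~\ref{arith}. Three suitable mirrors give integers $x,y,z$ of $K$ with
\[
x+y+z=4,\qquad xyz<0,
\]
which are nonnegative under every other embedding of $K$. The other conjugates of $xyz$ therefore lie in $[0,64/27]$. On this interval the polynomial $t(t-1)(t-2)^2$ has absolute value less than $1$, and taking a norm bounds the degree. This observation does the work of the spectral gap, the height gap and the theorem on edge polyhedra.

The geometric strategy is Nikulin's \cite{N80,N81}. We look at the facet farthest from an interior point, and we derive finiteness from a connected spanning set of normals with bounded Gram matrix. The constant $14$ below is also his. We prove what we need directly, by linear algebra. The use of integer polynomials that are small on an interval goes back to Fekete \cite{Fe} and was applied to reflection groups in \cite{N81}. The almost laws of \cite{CHL} and the trace polynomials of Gehring and Martin \cite{GM} suggested looking for an expression such as $xyz$.

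Sections~\ref{sec:arith} and~\ref{sec:far} prove Theorem~\ref{degree} for $n\ge3$, and hence the main theorem of \cite{N07}. Section~\ref{sec:fin} adds the case $n=2$ and Theorem~\ref{finite}.

\section{Definitions and notation}

Let $n\ge2$, and let $V$ be a real vector space with a symmetric bilinear form of signature $(n,1)$. Call $v$ \emph{timelike} if $(v,v)<0$. The space $\Hy^n$ is the set of rays in one of the two cones of timelike vectors. Its isometry group is the group $O^+(V)$ of orthogonal maps preserving that cone. If $(e,e)=2$, the reflection in $e^\perp$ is
\[
s_e=1-\pi_e,\qquad\text{where }\pi_e(v)=(v,e)e.
\]

We use the standard description of arithmetic reflection groups \cite{V67}, as in \cite{N07}. Let $K\subset\R$ be a totally real number field of degree $d$, with ring of integers $\OK$. Suppose that $V=V_K\otimes_K\R$ for a quadratic space $V_K$ over $K$, and that $V^\sigma=V_K\otimes_{K,\sigma}\R$ is positive definite for every embedding $\sigma\ne\mathrm{id}$ of $K$. Let $L$ be a finitely generated $\OK$-submodule spanning $V_K$. An \emph{arithmetic reflection group with ground field $K$} is a group $\Gamma$ that is generated by reflections and has finite index in the stabilizer of such an $L$ in $O^+(V)$. It is \emph{maximal} if it lies in no larger arithmetic reflection group.

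Such a group is discrete. Its fundamental Coxeter polyhedron has finite volume and finitely many facets. Let $\Delta$ be the set of outward normals to the facets, scaled so that $(e,e)=2$. We call them \emph{roots}, and write $[e,f]=-(e,f)$. The Coxeter condition and the finiteness of the volume take the following form (see \cite{V85}).
\begin{itemize}
\item[(C)] For distinct roots, $[e,f]$ is either $2\cos(\pi/m)$ with $m\in\{2,3,\dots\}$, or at least $2$. In particular it is $0$ or at least $1$.
\item[(V)] The cone $C=\{v\in V:(v,e)\le0\text{ for all }e\in\Delta\}$ contains no line, and $(v,v)\le0$ for all $v\in C$.
\end{itemize}
A set of roots is \emph{connected} if it is connected in the graph that joins non-orthogonal roots.

A \emph{cyclic product} of roots is a number $(e_1,e_2)(e_2,e_3)\cdots(e_k,e_1)$. We need the easy direction of Vinberg's arithmeticity criterion.
\begin{itemize}
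\item[(A)] Cyclic products lie in $\OK$. For each $\sigma\ne\mathrm{id}$ there are vectors $e^\sigma$ $(e\in\Delta)$ of square $2$ in the Euclidean space $V^\sigma$, such that $\sigma$ takes each cyclic product of roots to the corresponding cyclic product of the $e^\sigma$.
\end{itemize}
Indeed, the cyclic product is the trace of $\pi_{e_1}\cdots\pi_{e_k}$, which maps $L$ into itself. Next, choose $0\ne u_e\in\pi_e(V_K)\subset V_K\cap\R e$. With indices modulo $k$, the cyclic product equals
\[
\prod_{i=1}^k\frac{2(u_{e_i},u_{e_{i+1}})}{(u_{e_i},u_{e_i})}.
\]
This expression is unchanged by rescaling the vectors. So we may take $e^\sigma$ to be the image of $u_e$ in $V^\sigma$, rescaled to have square $2$.

\section{The arithmetic step}\label{sec:arith}

Let $\delta$ be the Gram determinant of linearly independent roots whose span contains a timelike vector, so that $\delta<0$. It is an integer polynomial in cyclic products. By (A), $\delta\in K$ and $\sigma(\delta)\ge0$ for all $\sigma\ne\mathrm{id}$. Only the identity embedding fixes $\delta$, and hence
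\begin{equation}\label{gen}
K=\Q(\delta).
\end{equation}

\begin{lemma}\label{arith}
Let $S$ be a connected set of at least three roots whose span contains a timelike vector. Suppose that $[e,f]\le T$ for all $e,f\in S$. Then $d\le8$ or
\begin{equation}\label{bound}
(128/81)^{d-1}\le\bigl(T^6(T+2)(T+3)\bigr)^4.
\end{equation}
In particular, $d<200$ if $T=14$, and $d<250$ if $T=30$.
\end{lemma}

\begin{proof}
Suppose first that $[e,f]^2\le3$ for all distinct $e,f\in S$. Then $m\le6$ in (C), so all these products lie in $\Q(\sqrt2,\sqrt3,\sqrt5)$. Applying \eqref{gen} to a maximal independent subset of $S$ gives $d\le8$.

Otherwise choose distinct $e,f\in S$ with $[e,f]^2>3$. By connectedness, some third root $g\in S$ is not orthogonal to both of them. Put $a=[e,f]$, $b=[e,g]$, $c=[f,g]$, and
\[
x=a^2,\qquad y=b^2+c^2+abc,\qquad
z=4-x-y=\frac12\det\begin{pmatrix}2&-a&-b\\-a&2&-c\\-b&-c&2\end{pmatrix}.
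\]
These numbers lie in $\OK$ by (A). We have $x>3$, and $y\ge1$ by (C). So $z<0$, and $p=xyz$ is negative.

Let $\sigma\ne\mathrm{id}$. By (A), the numbers $\sigma x,\sigma y,\sigma z$ are given by the same formulas in terms of the numbers $a',b',c'$ formed from the Euclidean vectors $e^\sigma,f^\sigma,g^\sigma$. All three are nonnegative: $\sigma x$ is a square, $2\sigma z$ is a Euclidean Gram determinant, and $\sigma y\ge(|b'|-|c'|)^2$ because $|a'|\le2$. Their sum is $4$, so the inequality of arithmetic and geometric means gives
\[
0\le\sigma p\le(4/3)^3<12/5.
\]

The polynomial $q(t)=t(t-1)(t-2)^2$ satisfies $|q|\le81/128$ on $[0,12/5]$:
\begin{itemize}
\item on $[0,1]$, we have $8|q(t)|=4t\,(2-2t)(2-t)(2-t)\le(6/4)^4$, again by the inequality of the means;
\item on $[1,2]$, we have $t(2-t)\le1$ and $(t-1)(2-t)\le1/4$;
\item on $[2,12/5]$, we have $0\le q(t)\le q(12/5)=0.5376$.
\end{itemize}
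Since $p<0$, the element $q(p)$ of $\OK$ is nonzero. Therefore
\[
1\le\bigl|\mathrm{Norm}_{K/\Q}\,q(p)\bigr|\le(|p|+2)^4\,(81/128)^{d-1}.
\]
As $x\le T^2$ and $y\le T^3+2T^2$, we have
\[
|p|+2=xy(x+y-4)+2\le xy(x+y)\le T^6(T+2)(T+3),
\]
which proves \eqref{bound}. The last expression is less than $2^{31}$ for $T=14$ and less than $2^{40}$ for $T=30$. The numerical claims follow because $\log_2(128/81)>0.65$.
\end{proof}

\section{The farthest facet}\label{sec:far}

Fix a vector $w$ in the interior of $C$; it is timelike. The \emph{height} of a root $e$ is $h(e)=-(w,e)>0$. It increases with the distance from the point $w$ to the mirror $e^\perp$. We choose $w$ off finitely many hyperplanes, so that distinct roots have distinct heights.

\begin{lemma}\label{height}
If the roots $f$ and $g$ are lower than the root $e$, then
\[
[f,g]\le6+2[e,f]+2[e,g].
\]
\end{lemma}

\begin{proof}
Let $t=(h(f)+h(g))/h(e)$, so that $0<t<2$. The vector $v=f+g-te$ is orthogonal to the timelike vector $w$. Hence
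\[
0\le\tfrac12(v,v)=2+t^2+t[e,f]+t[e,g]-[f,g].\qedhere
\]
\end{proof}

Call distinct roots $e,f$ \emph{neighbours} if $[e,f]\le2$. This means that their mirrors meet, possibly at a right angle or at infinity. Let $N(e)$ be the set of neighbours of $e$.

\begin{lemma}\label{facet}
For every root $e$, either $N(e)\cup\{e\}$ is connected and spans $V$, or $N(e)$ is connected and spans $e^\perp$.
\end{lemma}

\begin{proof}
The facet $F=C\cap e^\perp$ is a polyhedral cone of dimension $n\ge2$. Suppose that a root $f\ne e$ cuts out a facet of $F$. Then $e$ and $f$ are both orthogonal to some nonzero $v\in C$. By (V) the form is positive semidefinite on $v^\perp$, so $[e,f]\le2$. Thus
\begin{equation}\label{F}
F=\{v\in e^\perp:(v,f)\le0\text{ for all }f\in N(e)\}.
\end{equation}
Since $F$ contains no line, $N(e)\cup\{e\}$ spans $V$. So $V$ is the orthogonal direct sum of the spans of the connected components of this set. One component $S$ has a span $U$ containing a timelike vector, and $U^\perp$ is positive definite.

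Let $v\in F$, and let $v'$ be its orthogonal projection to $U^\perp$. For each $f\in N(e)\cup\{e\}$, the product $(v',f)$ is either $0$ or $(v,f)$. So $v'\in F$ by \eqref{F}, and then $v'=0$ by (V). Hence $U$ contains $F$, and therefore $e^\perp$. If $U=V$, then $S=N(e)\cup\{e\}$. If $U=e^\perp$, then $U^\perp=\R e$ and $S=N(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree} for $n\ge3$]
Let $e$ be the highest root. By Lemma~\ref{height}, $[f,g]\le14$ for all $f,g\in N(e)\cup\{e\}$. By Lemma~\ref{facet}, this set has a connected subset $S$ whose span contains $e^\perp$. So $|S|\ge n\ge3$, and the span contains a timelike vector. Lemma~\ref{arith} gives $d<200$.
\end{proof}

\section{The plane, and finiteness}\label{sec:fin}

The set $S$ just used may span only a hyperplane. We correct this by passing over the roots that cause the problem.

\begin{lemma}\label{span}
For every $n\ge2$ there is a connected set $S$ of roots that spans $V$ and satisfies $[f,g]\le30$ for all $f,g\in S$.
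\end{lemma}

\begin{proof}
Call a root $r$ a \emph{peak} if it is higher than all its neighbours and orthogonal to all of them. If $r$ is a peak, then:
\begin{itemize}
\item $N(r)$ contains no peak;
\item $N(r)$ is connected and spans $r^\perp$, by Lemma~\ref{facet};
\item $[f,g]\le6$ for all $f,g\in N(r)$, by Lemma~\ref{height}.
\end{itemize}
In particular some root is not a peak. Let $e$ be the highest such root, and put
\[
B=\{f\in\Delta: f\text{ is not a peak and }[e,f]\le6\}.
\]
By Lemma~\ref{height}, $[f,g]\le30$ for all $f,g\in B$. So it suffices to find a connected subset of $B$ that spans $V$. Note that $B$ contains $e$, every neighbour of $e$ that is not a peak, and $N(r)$ for every peak $r\in N(e)$.

Suppose that $N(e)$ contains no peak. Then $e$ is higher than all its neighbours. As $e$ is not a peak, it is not orthogonal to all of them. By Lemma~\ref{facet}, we can take $S=N(e)\cup\{e\}$.

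Suppose instead that $r\in N(e)$ is a peak. We claim that some $g\in B$ lies outside $r^\perp$. By Lemma~\ref{facet}, $r$ belongs to a connected subset of $N(e)\cup\{e\}$ with at least two elements. So there is $f\in N(e)\cup\{e\}$ with $f\ne r$ and $(f,r)\ne0$. If $f$ is not a peak, take $g=f$. If it is, then $N(f)\subset B$ spans $f^\perp\ne r^\perp$, and we can take $g$ in $N(f)$. This proves the claim.

Since $g$ is not a peak, $g\ne r$. So $g$ is not orthogonal to all of $N(r)$, which spans $r^\perp$. Thus $S=N(r)\cup\{g\}$ is connected and spans $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree} for $n=2$]
Apply Lemma~\ref{arith}, with $T=30$, to the set given by Lemma~\ref{span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Fix $n$. For each arithmetic reflection group $\Gamma$ choose $S$ as in Lemma~\ref{span}.

\emph{Up to isometry there are finitely many pairs $(S,K)$.}
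For $f,g\in S$, the number $(f,g)^2$ is an algebraic integer of degree less than $250$ with all conjugates in $[0,900]$, by (A) and Theorem~\ref{degree}. There are finitely many such numbers, because their minimal polynomials have bounded degrees and coefficients. Choose a basis of $V$ inside $S$. Its Gram matrix has finitely many possible values, and determines $K$ by \eqref{gen}. Every other element of $S$ is determined by its products with this basis. So, after conjugating $\Gamma$, we may assume that $(S,K)$ belongs to a fixed finite list. (Conjugacy under $O(V)=\pm O^+(V)$ is the same as under $O^+(V)$.)

\emph{Each pair $(S,K)$ comes from finitely many maximal groups.}
If $e_1,\dots,e_k$ is a path in the graph of $S$, then $\pi_{e_1}\cdots\pi_{e_k}$ is a nonzero multiple of the map $v\mapsto(v,e_k)e_1$. Since $S$ is connected and spans $V$, these products span $\End V$. Choose a basis $E_1,\dots,E_m$ among them, depending only on $S$. The trace form is nondegenerate, so
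\[
\tau:\End V\to\R^m,\qquad \tau(X)=\bigl(\tr XE_1,\dots,\tr XE_m\bigr),
\]
is a linear isomorphism.

Let $M(\Gamma)$ be the $\OK$-span of $\Gamma$ in $\End V$. It is a ring containing the $E_i$. Its elements map $L$ into itself, so their traces lie in $\OK$. Therefore
\[
\sum_{i=1}^m\OK\,\tau(E_i)\ \subset\ \tau(M(\Gamma))\ \subset\ \OK^m.
\]
The two outer modules depend only on $(S,K)$. The first has finite index in the last, because the $\tau(E_i)$ are linearly independent. Hence there are only finitely many possibilities for $M(\Gamma)$.

Finally, suppose that $\Gamma$ and $\Gamma'$ are maximal and $M(\Gamma)=M(\Gamma')$. Then $\Gamma'$ also preserves the lattice $L$ of $\Gamma$. So $\Gamma$ and $\Gamma'$ together generate an arithmetic reflection group, and maximality gives $\Gamma=\Gamma'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ag} I. Agol, Finiteness of arithmetic Kleinian reflection groups, \emph{Proc. ICM (Madrid, 2006)}, vol.~II, 951--960.

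\bibitem{ABSW} I. Agol, M. Belolipetsky, P. Storm and K. Whyte, Finiteness of arithmetic hyperbolic reflection groups, \emph{Groups Geom. Dyn.} 2 (2008), 481--498.

\bibitem{BH} M. Belolipetsky and S. Hurtado, A strong height gap theorem for $\mathrm{PGL}_2$, arXiv:2507.22266.

\bibitem{BL} M. Belolipetsky and B. Linowitz, On fields of definition of arithmetic Kleinian reflection groups II, arXiv:1211.4443.

\bibitem{Br} E. Breuillard, A height gap theorem for finite subsets of $\mathrm{GL}_d(\overline{\Q})$ and nonamenable subgroups, \emph{Ann. of Math.} 174 (2011), 1057--1110.

\bibitem{CHL} L. Chen, S. Hurtado and H. Lee, A height gap in $\mathrm{GL}_m(\overline{\Q})$ and almost laws, preprint, 2021.

\bibitem{Fe} M. Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} 17 (1923), 228--249.

\bibitem{FH} D. Fisher and S. Hurtado, A new proof of finiteness of maximal arithmetic reflection groups, \emph{Ann. H. Lebesgue} 6 (2023), 151--159.

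\bibitem{FHR} M. Fr\k{a}czyk, S. Hurtado and J. Raimbault, Topological complexity of arithmetic locally symmetric spaces, preprint, 2022.

\bibitem{GM} F. W. Gehring and G. J. Martin, Commutators, collars and the geometry of M\"obius groups, \emph{J. Anal. Math.} 63 (1994), 175--219.

\bibitem{LMR} D. D. Long, C. Maclachlan and A. W. Reid, Arithmetic Fuchsian groups of genus zero, \emph{Pure Appl. Math. Q.} 2 (2006), 569--599.

\bibitem{N80} V. V. Nikulin, On arithmetic groups generated by reflections in Lobachevsky spaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 637--669.

\bibitem{N81} V. V. Nikulin, On the classification of arithmetic groups generated by reflections in Lobachevsky spaces, \emph{Math. USSR-Izv.} 18 (1982), 99--123.

\bibitem{N07} V. V. Nikulin, Finiteness of the number of arithmetic groups generated by reflections in Lobachevsky spaces, \emph{Izv. Math.} 71 (2007), 53--56; arXiv:math/0609256.

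\bibitem{N11} V. V. Nikulin, The transition constant for arithmetic hyperbolic reflection groups, arXiv:0910.5217.

\bibitem{R} J. Raimbault, Coxeter polytopes and Benjamini--Schramm convergence, arXiv:2209.03002.

\bibitem{V67} \`E. B. Vinberg, Discrete groups generated by reflections in Lobachevskii spaces, \emph{Mat. Sb.} 72 (1967), 471--488.

\bibitem{V84} \`E. B. Vinberg, Absence of crystallographic groups of reflections in Lobachevskii spaces of large dimension, \emph{Trudy Moskov. Mat. Obshch.} 47 (1984), 68--102.

\bibitem{V85} \`E. B. Vinberg, Hyperbolic reflection groups, \emph{Russian Math. Surveys} 40 (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
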